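\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\MM{\mathcal{M}}
\newcommand\CS{\mathcal{S}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\Half{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Generating modular forms by few Eisenstein series]{The least number of Eisenstein series that generate the modular forms on $\Gamma(\ell)$}
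\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khuri-Makdisi proved that every modular form of weight $\geq 2$ on $\Gamma(\ell)$, for $\ell\geq3$, is a polynomial in the Eisenstein series of weight~$1$. These series span a space of dimension $\asymp\ell^2$. For all sufficiently large $\ell$ we determine exactly how many elements of that space are needed: the answer is the least $u$ with $u(u+1)/2\geq\dim\MM_2(\Gamma(\ell))$, which is $\asymp\ell^{3/2}$. For the forms of weight $\geq3$, we show that $O(\ell^{1+\eps})$ elements suffice, and that the exponent $1$ is optimal. The main step is a quantitative form of Khuri-Makdisi's theorem, valid at every level, with an essentially optimal bound on the coefficients of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\ell\geq3$. For a row vector $v\in(\Z/\ell\Z)^2$, Hecke~\cite{Hecke} defined a holomorphic modular form of weight~$1$ on $\Gamma(\ell)$ by analytic continuation in $s$:
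\begin{equation}\label{eq:lambda}
\lambda_v(\tau)=\lambda_v(\tau,0),\qquad
\lambda_v(\tau,s)=\sum_{0\neq(m,n)\equiv v}\frac{(\Imag\tau)^s}{(m\tau+n)\,|m\tau+n|^{2s}}.
\end{equation}
The $\lambda_v$ span the space $\EE_1$ of Eisenstein series of weight~$1$. Write $\MM_k\supset\CS_k$ for the spaces of modular forms and cusp forms of weight $k$ on $\Gamma(\ell)$, over $\C$. Khuri-Makdisi~\cite[Theorem~5.1]{KM} proved that the algebra generated by $\EE_1$ contains $\MM_k$ for every $k\geq2$. With $G=SL(2,\Z/\ell\Z)$, a group of order $\asymp\ell^3$, the standard dimension formulas read
\begin{equation}\label{eq:dim}
\dim\EE_1=\frac{|G|}{4\ell},\qquad
\dim\MM_k=\frac{(k-1)|G|}{24}+\frac{|G|}{4\ell}\quad(k\geq2).
\end{equation}
Thus in weight~$2$ the theorem uses about $\ell^4$ products to span a space of dimension about $\ell^3$, and in higher weights the excess is greater still. The purpose of this article is to remove the superfluous generators.

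Let $r_k(\ell)$ be the least number of elements of $\EE_1$ that generate an algebra containing all forms of weight $\geq k$. The theorem just quoted gives $r_2(\ell)\leq|G|/4\ell$. In the other direction, $u$ forms of weight~$1$ have only $\binom{u+1}{2}$ quadratic monomials. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that this count is the only obstruction. For all sufficiently large $\ell$,
\begin{equation}\label{eq:r2}
r_2(\ell)=\min\Bigl\{u\Bigm|\binom{u+1}{2}\geq\dim\MM_2\Bigr\}\sim\sqrt{|G|/12},
\end{equation}
and a general choice of that many Eisenstein series works. We also prove that
\begin{equation}\label{eq:r3}
\ell\ll r_3(\ell)\ll_\eps\ell^{1+\eps}.
\end{equation}
More precisely, we find the Hilbert function of the algebra generated by $u$ general Eisenstein series whenever $\ell$ is large and $u\geq\ell^{1+\eps}$. In geometric terms, the corresponding general projections of the modular curve $X(\ell)$ have maximal rank. Maximal rank has been studied for general projections by Ballico and Ellia~\cite{BE}, and was proved for general curves by Larson~\cite{Larson}. In our problem both the curve and the line bundle are prescribed, and the degree is asymptotic to the genus.

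The arithmetic input is Theorem~\ref{thm:coeff}, which strengthens Khuri-Makdisi's theorem at every level. It states that each $f\in\MM_k$, $k\geq2$, is a polynomial in the $\lambda_v$ whose vector of coefficients has length $\ll\ell^\eps\|f\|$. Here $\|f\|$ is a mean square norm, introduced in Section~\ref{sec:mean}, where we also prove upper bounds for products of Eisenstein series. Section~\ref{sec:periods} relates these products to periods of cusp forms, and Section~\ref{sec:coeff} deduces the bound on coefficients. In Section~\ref{sec:main} we combine the two kinds of bounds to show that discarding one generator loses at most $O(\ell^{1+\eps})$ dimensions in weight~$2$, on average over the generators discarded. A count of isotropic subspaces then gives~\eqref{eq:r2}, and a second moment argument gives~\eqref{eq:r3}.

The link between products of Eisenstein series and modular symbols is due to Borisov and Gunnells~\cite{BG1,BG2}, who worked on $\Gamma_1(\ell)$ and used Merel's formula~\cite{Merel} for the Hecke operators. It was developed by Pa\c{s}ol~\cite{Pasol} and by Khuri-Makdisi and Raji~\cite{KMR}, and has been interpreted through intersection numbers by Branchereau~\cite{Bra}. Our Proposition~\ref{prop:identity} is a version of this link for $\Gamma(\ell)$. What is new in our use of it is that we let the Hecke correspondence run over all residue classes of $2\times2$ matrices, singular ones included, and treat the resulting forms as a single vector. An inequality for periods then takes the place of the nonvanishing of $L$-values used in~\cite{KM} and in the later spanning theorems of Dickson and Neururer~\cite{DN} and of Raum and Xia~\cite{RX}. (In level~$1$, an elementary proof of the classical spanning theorem was recently found by Bachmann and van Ittersum~\cite{BvI}.) As far as we know, these works do not address the least number of generators or the size of the coefficients.

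\section{Eisenstein series and their mean values}\label{sec:mean}

We write $\tau=x+iy\in\Half$, $q=e^{2\pi i\tau/\ell}$, $\zeta=e^{2\pi i/\ell}$ and $\rho=e^{2\pi i/3}$. The coefficient of $q^n$ in $f$ is $A_n(f)$. We put $S=\mat0{-1}10$ and $T=\mat1101$, and in weight $k$ we let
\[
(f|X)(\tau)=(\det X)^{k-1}(c\tau+d)^{-k}f(X\tau),\qquad X=\mat abcd,\quad\det X>0.
\]
Let $\FF$ be the usual fundamental domain of $SL(2,\Z)$, and let $\Omega=\FF\cap\{y\leq2\}$. Implied constants may depend on the weight and on $\eps>0$, but never on $\ell$. Spaces of functions on finite sets carry the standard Hermitian norm $|\cdot|$.

\begin{definition}
Let $R$ be a unitary representation of $G$ on a finite-dimensional space $W$. A \emph{vector form} of weight $k$ is a function $F:\Half\to W$ with components in $\MM_k$, such that $F|\gamma=R(\gamma)F$ for all $\gamma\in SL(2,\Z)$. We put
\[
\|F\|^2=\int_\Omega|F|^2\,dx\,dy.
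\]
To $f\in\MM_k$ we attach the vector form $\vec f=(f|g)_{g\in G}$, and we set $\|f\|=\|\vec f\,\|$. This is a $G$-invariant Hermitian norm on $\MM_k$.
\end{definition}

\begin{lemma}\label{lem:norm}
Let $F$ be a vector form. Then $|A_0(F)|\leq\|F\|$, and $|F|\ll\|F\|$ on any fixed compact subset of $\Half$. If $A_0(F)=0$, then $|F|\ll e^{-2\pi y/\ell}\|F\|$ for $y\geq1/2$. The constants do not depend on $R$.
\end{lemma}

\begin{proof}
Since $|F|$ has period $1$, we have
\begin{equation}\label{eq:parseval}
\int_0^1|F(x+iy)|^2\,dx=\sum_{n\geq0}|A_n(F)|^2e^{-4\pi ny/\ell}.
\end{equation}
This gives the first claim. It also shows that the integral of $|F|^2$ over $\FF\cap\{y\leq Y\}$ is at most $Y\|F\|^2$ for $Y\geq2$. A neighborhood of a compact set is covered by finitely many translates of such a region, so the mean value inequality gives the second claim. For the third, apply the maximum principle to $F/q$ on $y\geq1/2$.
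\end{proof}

For $k=2,3$ let $G_{k,v}=\sum_{0\neq(m,n)\equiv v}(m\tau+n)^{-k}$, with Hecke's regularization if $k=2$. Put $\wp_v=G_{2,v}-G_{2,0}\in\MM_2$. We have $\lambda_v|g=\lambda_{vg}$, and likewise for the other series. To write the Fourier expansions, let $B_1,B_2$ be the periodic Bernoulli functions, with $B_1(0)=0$. Let $\delta_a$ be $1$ if $a\equiv0\pmod\ell$ and $0$ otherwise. For $a,b\in\Z/\ell\Z$ define
\begin{equation}\label{eq:e}
\begin{split}
e_{a,b}&=-\delta_bB_1(a/\ell)-\delta_aB_1(b/\ell)+\sum\sgn(m)\,q^{mn},\\
e'_{a,b}&=-\tfrac{\ell}{2}\,\delta_bB_2(a/\ell)+\sum|m|\,q^{mn},
\end{split}
\end{equation}
where both sums run over $m\equiv a$, $n\equiv b$ with $mn>0$. Put also
\[
e''_{a,b}=e'_{a,b}-\delta_a\sum_{j\bmod\ell}e'_{j,0}.
\]
Hecke's expansions~\cite{Hecke} then take the form
\begin{equation}\label{eq:fourier}
\lambda_{(c,d)}=\frac{-2\pi i}{\ell}\sum_{a\bmod\ell}\zeta^{ad}e_{a,c},\qquad
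\wp_{(c,d)}=\frac{(2\pi i)^2}{\ell^2}\sum_{a\bmod\ell}\zeta^{ad}e''_{a,c}.
\end{equation}
In particular $e_{a,b}\in\EE_1$ and $e''_{a,b}\in\MM_2$.

\begin{definition}
Let $H$ be the space of functions on $(\Z/\ell\Z)^2$. Define $\mu_k:H^{\otimes k}\to\MM_k$, and a seminorm $N$ on the dual space $\MM_k^*$, by
\[
\mu_k(t)=\sum_{v_1,\dots,v_k}t(v_1,\dots,v_k)\lambda_{v_1}\cdots\lambda_{v_k},\qquad
N(\xi)^2=\sum_{v_1,\dots,v_k}|\xi(\lambda_{v_1}\cdots\lambda_{v_k})|^2.
\]
\end{definition}

By duality, for $f\in\MM_k$ and $C\geq0$,
\begin{equation}\label{eq:duality}
f=\mu_k(t)\text{ for some $t$ with }|t|\leq C
\quad\Longleftrightarrow\quad
|\xi(f)|\leq C\,N(\xi)\text{ for all }\xi.
\end{equation}

\begin{lemma}\label{lem:eis}
For $\xi\in\MM_2^*$ we have $\sum_v|\xi(\wp_v)|^2\ll N(\xi)^2$. For $\xi\in\MM_3^*$ we have
\[
\sum_{v,v'}|\xi(\wp_v\lambda_{v'})|^2+\sum_v|\xi(G_{3,v})|^2\ll N(\xi)^2.
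\]
\end{lemma}

\begin{proof}
Let $\mathsf U$ be the unitary matrix whose entries are $\ell^{-1}$ times the Weil pairing. It acts on families indexed by $v$. Eliminating the auxiliary forms between Lemma~3.15(1) and Proposition~4.3 of~\cite{KM} gives the identities
\[
\lambda_v^2=\bigl((1-2\ell^{-1}\mathsf U)\wp\bigr)_v,\qquad
\tfrac12(3\wp_v\lambda_v-\lambda_v^3)=\bigl((1+3\ell^{-2}\mathsf U)G_3\bigr)_v.
\]
(The forms $\lambda_P,x_P,y_P$ of that article are $-\ell\lambda_v$, $\ell^2\wp_v$, $-\ell^3G_{3,v}$.) Both matrices on the right have inverses of norm at most $3$. Apply $\xi$ to the first identity, to its product with $\lambda_{v'}$, and to the second identity.
\end{proof}

We now bound the maps $\mu_k$ from above. The case $k=1$ is an instance of the Maass--Selberg relation.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item For $\tau\in\Omega$ we have $\sum_v|\lambda_v(\tau)|^2\ll\log\ell$.
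\item For $k\geq1$ and $t\in H^{\otimes k}$ we have $\|\mu_k(t)\|^2\ll\ell^{1+\eps}|t|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:fourier}, $\sum_v|\lambda_v|^2=4\pi^2\ell^{-1}\sum_{a,b}|e_{a,b}|^2$. The squares of the constant terms in~\eqref{eq:e} have sum $O(\ell)$. On $\Omega$ we have $|q|\leq e^{-5/\ell}$. Each sum $s_{a,b}=\sum|q|^{mn}$, taken as in~\eqref{eq:e}, is $O(1)$, because $(m+i\ell)(n+j\ell)\geq(i+j)\ell$ for $m,n\geq1$ and $i,j\geq0$. Hence $\sum s_{a,b}^2\ll\sum_{m,n\geq1}e^{-5mn/\ell}\ll\ell\log\ell$, which proves~(1).

By (1) and the Cauchy--Schwarz inequality, it is enough to prove (2) for $k=1$. Put $E_t(\tau,s)=\bigl(\sum_vt(v)\lambda_{vg}(\tau,s)\bigr)_{g\in G}$, and let $C_t(s)$ be its zeroth Fourier coefficient at $y=1$. We claim that
\begin{equation}\label{eq:const}
|C_t(s)|\ll\ell^{1/2+\eps}|t|\qquad\text{for }|s|\leq1/(10\log\ell).
\end{equation}
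Let $Z_n(s)=\sum_{0\neq m\equiv n}\sgn(m)|m|^{-s}$, an entire function of $s$. By Poisson summation and the functional equation of $Z_n$, the zeroth coefficient of $\lambda_{(c,d)}(\tau,s)$ at $y=1$ is
\[
\delta_cZ_d(1+2s)+\kappa(s)\,\ell^{-1-2s}\sum_{n\bmod\ell}\zeta^{cn}Z_n(1-2s),
\]
where $\kappa$ is independent of $\ell$ and holomorphic for $|s|<1/2$. So, with $p=(0,1)g^{-1}$, the $g$-component of $C_t(s)$ is
\[
\sum_{n\bmod\ell}\Bigl(Z_n(1+2s)\,t(np)+\kappa(s)\ell^{-2s}Z_n(1-2s)\,\hat t(np)\Bigr),
\]
where $\hat t(v')=\ell^{-1}\sum_vt(v)\zeta^{\det(v,v')}$ has the same norm as $t$. We have $Z_0=0$. Pairing the terms $m=n\pm j\ell$ gives $Z_n(1\pm2s)\ll1/|n|$ for $0<|n|\leq\ell/2$. The map $g\mapsto np$ has fibers of size at most $\ell\gcd(n,\ell)^2$. Therefore $|C_t(s)|\ll\ell^{1/2}|t|\sum_{n\leq\ell}\gcd(n,\ell)/n$, which gives~\eqref{eq:const}.

Now let $E=E_t(\cdot,0)$, the vector form attached to $\mu_1(t)$, and let $D=\partial_sE_{\bar t}|_{s=0}$. Termwise differentiation in~\eqref{eq:lambda} and analytic continuation give
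\[
\partial_{\bar\tau}\lambda_v(\tau,s)=\frac{is}{2y}\,\overline{\lambda_v(\tau,\bar s)},
\qquad\text{whence}\qquad
\partial_{\bar\tau}D=\frac{i}{2y}\,\overline E.
\]
Thus the zeroth Fourier coefficient of $D$ is $\overline{C_t(0)}\log y+C'_{\bar t}(0)$. The rest of its Fourier expansion decays exponentially. The differential $\sum_gD_gE_g\,d\tau$ is invariant under $SL(2,\Z)$, so Stokes' theorem gives, as $Y\to\infty$,
\[
\int_{\FF\cap\{y\leq Y\}}|E|^2\,\frac{dx\,dy}{y}
=|C_t(0)|^2\log Y+\sum_gC'_{\bar t}(0)_g\,C_t(0)_g+o(1).
\]
By~\eqref{eq:parseval}, the left side is at least $\frac12\|E\|^2+|C_t(0)|^2\log(Y/2)$. Hence
\[
\|E\|^2\ll|C_t(0)|^2+|C'_{\bar t}(0)|\,|C_t(0)|.
\]
We conclude by~\eqref{eq:const} and Cauchy's estimate for the derivative.
\end{proof}

\section{Periods of cusp forms and products of two Eisenstein series}\label{sec:periods}

In this section $k\in\{2,3\}$ and $w=k-2$. We first show that one period of a cuspidal vector form controls its first Fourier coefficient, even if the period is only known modulo boundary terms. We write $S,T$ also for $R(S),R(T)$, and put
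\[
W_0=W^T+SW^T.
\]
Here $W^T$ is the space fixed by $T$, and so $SW^T$ is the space fixed by $\mat1011$.

In weight~$2$ we need a standard consequence of Selberg's eigenvalue bound (\cite{Selberg}; see~\cite[\S\S4.3--4.4]{Lub}): if $p\in W$ is orthogonal to the $G$-invariant vectors, then
\begin{equation}\label{eq:gap}
|p|\ll|Sp-p|+|Tp-p|,
\end{equation}
with a constant independent of $\ell$ and $R$.

\begin{lemma}\label{lem:period}
Let $F$ be a vector form of weight $k$ with $A_0(F)=0$. If $\Psi\in W$ is congruent to $\int_0^{i\infty}F(z)\,dz$ modulo $W_0$, then $\ell^{k-1}|A_1(F)|\ll|\Psi|$, with an absolute constant.
\end{lemma}

\begin{proof}
After an orthogonal projection, we may assume that $S^2=(-1)^k$ on $W$. Let $\Psi_0=\int_0^{i\infty}F\,dz$, and write $\Psi=\Psi_0-K_1-S^{-1}K_2$ with $K_1,K_2\in W^T$. The group $PSL(2,\Z)$ acts on the right on functions $I:\Half\to W$ by
\[
(I\cdot\gamma)(\tau)=(c\tau+d)^wR(\gamma)^{-1}I(\gamma\tau).
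\]
Take $K=(K_1-K_2)/2$ if $k=2$, and $K=K_2$ if $k=3$. Define
\[
I(\tau)=\int_\tau^{i\infty}F(z)(z-\tau)^w\,dz-K.
\]
Then $I\cdot T=I$, and $r=I-I\cdot S$ is the polynomial
\[
r(\tau)=\int_0^{i\infty}F(z)(z-\tau)^w\,dz-K+\tau^wS^{-1}K.
\]

We claim that the coefficients of $r$ are $O(|\Psi|)$. If $k=2$, then $S\Psi_0=-\Psi_0$, and so $r=\frac12(1-S)\Psi$. If $k=3$, then $S\Psi_0=\int_0^{i\infty}zF\,dz$, and so $r=(S-\tau)(\Psi+K_1)$. The element $V=TS=\mat1{-1}10$ has order $3$ in $PSL(2,\Z)$, and $r=I-I\cdot V$. Hence $r\cdot(1+V+V^2)=0$. At $\tau=0$, the terms of this relation that involve $K_1$ are
\[
SK_1+V^{-1}K_1+V^{-2}(1-S)K_1=V^{-2}(1-S)K_1.
\]
This vector has length $\sqrt2\,|K_1|$, since $S^2=-1$. So $|K_1|\ll|\Psi|$, and the claim follows.

Next we bound $\|F\|$ by Haberland's method~\cite{Hab}. For a holomorphic $J:\Half\to W$ put $\eta_J=\langle J-2iwyJ',F\rangle\,d\bar\tau$, the inner product being linear in its first variable. Direct computation gives
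\[
\gamma^*\eta_J=\eta_{J\cdot\gamma},\qquad
d\eta_I=-(2iy)^w|F|^2\,d\tau\wedge d\bar\tau.
\]
In Stokes' theorem on $\FF$ the vertical sides cancel, and the lower arc contributes $\int_\rho^i\eta_r$. By Lemma~\ref{lem:norm} we get $\|F\|^2\ll|\Psi|\,\|F\|$. Hence $|F|\ll|\Psi|$ on fixed compact sets.

Let $p$ be the Taylor polynomial of $I$ of degree $w$ at $i$. Since $I^{(w+1)}=\pm F$, we have $|I-p|\ll|\Psi|$ on fixed compact sets. For fixed $\gamma$, the function $I-I\cdot\gamma$ is a fixed finite sum of translates of $r$. So $p-p\cdot\gamma$ has coefficients $O(|\Psi|)$. If $k=2$, then~\eqref{eq:gap} shows that $p$ is within $O(|\Psi|)$ of a $G$-invariant vector. If $k=3$, take $\gamma=\mat2111$. It acts on linear polynomials by the tensor product of a unitary operator and a fixed matrix with eigenvalues $(3\pm\sqrt5)/2$. So $1-\gamma$ has a uniformly bounded inverse, and $p$ itself has coefficients $O(|\Psi|)$.

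Finally, let $P$ be the orthogonal projection onto the $\zeta$-eigenspace of $T$. It kills $K$ and the $G$-invariants, so $|PI|\ll|\Psi|$ on fixed compact sets. As $TA_n(F)=\zeta^nA_n(F)$, we have
\[
PI=\sum_{n\equiv1\ (\ell)}\Bigl(\frac{-\ell}{2\pi in}\Bigr)^{k-1}A_n(F)q^n.
\]
Multiply by $q^{-1}$ and integrate from $i$ to $i+1$.
\end{proof}

We shall apply this with $W$ the space of functions on $M_2(\Z/\ell\Z)$, on which $G$ acts by right translation. For $f\in\CS_k$, $n\geq1$ and $M\in M_2(\Z/\ell\Z)$, define
\begin{equation}\label{eq:hecke}
f_{n,M}=\sum_Xf|X,\qquad X\in\Gamma(\ell)\backslash\{X\in M_2(\Z)\mid\det X=n,\ X\equiv M\}.
\end{equation}
Then $f_{n,M}|\gamma=f_{n,M\gamma}$, so $(f_{n,M})_M$ is a cuspidal vector form. Its period is given by the following identity of Borisov--Gunnells type.

\begin{proposition}\label{prop:identity}
Put $\alpha_g=\int_\rho^{\rho+1}(f|g)\,dz$. Let $h=e$ if $k=2$, and $h=e''$ if $k=3$. Then, as functions of $M$,
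\begin{equation}\label{eq:identity}
\int_0^{i\infty}f_{n,M}\,dz\equiv\frac{k-1}{4}\sum_{g\in G}\alpha_g\,A_n(h_{a,d}\,e_{c,-b})\pmod{W_0},
\end{equation}
where $\mat abcd=g^{-1}M$.
\end{proposition}

\begin{proof}
The expression $\delta_ae_{c,-b}$ is unchanged by $M\mapsto MT$. So for $k=3$ we may, and do, take $h=e'$ instead of $e''$. A superscript $\circ$ will denote the removal of the constant term. Put $\beta_g=\int_\rho^{\rho+1}z^w(f|g)\,dz$. We shall reindex sums over $G$ by
\begin{equation}\label{eq:subst}
g\mapsto gS^{-1},\qquad(a,b,c,d)\mapsto(-c,-d,a,b),\qquad\alpha_g\mapsto-\beta_g.
\end{equation}

If $X=gY$ with $g\in SL(2,\Z)$ and $Y=\mat abcd$, then $Y\equiv g^{-1}M$ and
\begin{equation}\label{eq:path}
\int_0^{i\infty}(f|X)\,dz=\int_{b/d}^{a/c}(a-cz)^w(f|g)(z)\,dz.
\end{equation}
The geodesic from $X0$ to $X\infty$ passes through finitely many Farey triangles. Replace it by the path through the centers of these triangles, which are translates of $\rho$. This path has an initial piece leaving the cusp $X0$, one middle piece for each Farey edge crossed, and a final piece ending at $X\infty$. If the geodesic is itself an edge, we average the two paths through the centers of the adjacent triangles. We sum each kind of piece over the $X$ in~\eqref{eq:hecke}.

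\emph{Middle pieces.} The geodesic crosses the edge $g\{0,\infty\}$ exactly when $ad>0>bc$. It then contributes $\sgn(ac)\alpha_g$ if $k=2$, and $\sgn(ac)(a\alpha_g-c\beta_g)$ if $k=3$. Each edge arises from four matrices $g$. For $k=3$, the substitution~\eqref{eq:subst} exchanges the terms with $a\alpha_g$ and with $-c\beta_g$. So the middle pieces add up to the coefficient of $q^n$ in
\begin{equation}\label{eq:middle}
\frac{k-1}{4}\sum_{g\in G}\alpha_g\,h^\circ_{a,d}\,e^\circ_{c,-b}.
\end{equation}

\emph{Integrals to a cusp.} For $m\in\{0,w\}$ and real $x\notin\Z$, put
\[
J_m(g,x)=\int_{\rho+\lceil x\rceil}^{i\infty}(z-x)^m(f|g)(z)\,dz.
\]
At integers take the mean of the one-sided limits. These functions have period $\ell$. At $x=j\in\Z$, the function $J_0$ jumps by $-\alpha_{gT^j}$ and $J_1$ jumps by $-\beta_{gT^j}$. Elsewhere $J_0'=0$ and $J_1'=-J_0$. It follows that
\begin{equation}\label{eq:J}
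\begin{split}
J_0(g,x)&=\kappa_0(g)+\sum_{j\bmod\ell}\alpha_{gT^j}B_1\bigl(\tfrac{x-j}{\ell}\bigr),\\
J_1(g,x)&=\kappa_1(g)+\sum_{j\bmod\ell}\Bigl(\beta_{gT^j}B_1\bigl(\tfrac{x-j}{\ell}\bigr)-\tfrac\ell2\,\alpha_{gT^j}B_2\bigl(\tfrac{x-j}{\ell}\bigr)\Bigr).
\end{split}
\end{equation}
Indeed, in each line the difference between $J_m$ and the sum is continuous and periodic with constant derivative, hence constant. The constant $\kappa_m(g)$ is the mean value of $J_m$, and depends only on $g\langle T\rangle$.

\emph{Final pieces.} Choose $g$ so that $c=0$ and $a,d>0$. This determines $g\langle T\rangle$, and the final piece contributes $a^wJ_0(g,b/d)$. The term $a^w\kappa_0(g)$ is unchanged by $X\mapsto XT$, so these terms add up to an element of $W^T$. Replacing $g$ by $gT^j$ replaces $b$ by $b-jd$. Hence the remaining sum over $X$ and $j$ is the sum of $a^w\alpha_gB_1(b/\ell d)$ over $g\in G$, positive $a,d$ with $ad=n$, and $b\bmod\ell d$, subject to $Y\equiv g^{-1}M$. We sum over $b$ using
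\begin{equation}\label{eq:distribution}
\sum_{j\bmod d}B_m\Bigl(\frac{b+j\ell}{\ell d}\Bigr)=d^{1-m}B_m\Bigl(\frac b\ell\Bigr),
\end{equation}
and then average the terms for $g$ and $-g$. The result is the coefficient of $q^n$ in
\begin{equation}\label{eq:final}
\frac12\sum_{g\in G}\alpha_g\,\delta_cB_1(b/\ell)\,h^\circ_{a,d}.
\end{equation}

\emph{Initial pieces.} Choose $g$ so that $d=0$ and $c>0>b$. The initial piece contributes $-J_0(g,a/c)$ if $k=2$, and $cJ_1(g,a/c)$ if $k=3$. The terms with $\kappa_m(g)$ are unchanged by $X\mapsto X\mat1011$, so they add up to an element of $SW^T$. In the other terms we sum over $a\bmod\ell c$ by~\eqref{eq:distribution}, and average over $\pm g$ as before. We obtain the coefficient of $q^n$ in
\begin{equation}\label{eq:initial}
\begin{cases}
-\frac12\sum_g\alpha_g\,\delta_dB_1(a/\ell)\,e^\circ_{c,-b},&k=2,\\[4pt]
\frac12\sum_g\delta_d\bigl(\beta_gB_1(a/\ell)\,h^\circ_{c,-b}-\frac\ell2\,\alpha_gB_2(a/\ell)\,e^\circ_{c,-b}\bigr),&k=3.
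\end{cases}
\end{equation}

It remains to compare with~\eqref{eq:identity}. After subtracting~\eqref{eq:middle}, its right side is the coefficient of $q^n$ in
\[
\frac{k-1}{4}\sum_{g\in G}\alpha_g\Bigl(\bigl(\delta_cB_1(b/\ell)-\delta_bB_1(c/\ell)\bigr)h^\circ_{a,d}+A_0(h_{a,d})\,e^\circ_{c,-b}\Bigr).
\]
Let $k=2$. The terms with $\delta_c$ and $\delta_d$ give half of~\eqref{eq:final} and half of~\eqref{eq:initial}. By~\eqref{eq:subst}, the terms with $\delta_a$ and $\delta_b$ give the other halves. Let $k=3$. The term with $\delta_c$ is~\eqref{eq:final}. By~\eqref{eq:subst}, the term with $\delta_b$ is the first part of~\eqref{eq:initial}, and the term with $A_0(h_{a,d})$ is the second part.
\end{proof}

The first Fourier coefficients of the forms~\eqref{eq:hecke} recover all the coefficients of $f$. Singular matrices $M$ are needed here, to reach the indices $n$ not prime to $\ell$.

\begin{lemma}\label{lem:first}
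Let $\xi=\sum_{n\geq1}\xi_nA_n$ be a finite sum with $\xi_n\in\C$, and let $F=(F_M)_M$ with $F_M=\sum_n\xi_nf_{n,M}$. Then $|A_1(F)|^2\geq\sum_{g\in G}|\xi(f|g)|^2$.
\end{lemma}

\begin{proof}
Let $M=g\mat100\nu$. Then $f_{n,M}=0$ unless $n\equiv\nu$. In that case, lifting $g$ to $SL(2,\Z)$, we may take in~\eqref{eq:hecke} the representatives
\[
g\sigma_a\mat a{b\ell}0d,\qquad ad=n,\quad a>0,\quad\gcd(a,\ell)=1,\quad0\leq b<d,
\]
where $\sigma_a\in SL(2,\Z)$ is congruent to $\mat{a^{-1}}00a$. Summing over $b$ gives
\[
f_{n,M}=\sum_aa^{k-1}\sum_{m\geq1}A_{md}(f|g\sigma_a)\,q^{ma}.
\]
So $A_1(F_M)=\xi^{(\nu)}(f|g)$, where $\xi^{(\nu)}=\sum_{n\equiv\nu}\xi_nA_n$. Also $A_1(F_{MT^j})=\zeta^jA_1(F_M)$. The matrices $g\mat100\nu T^j$ are distinct as $g$ runs over representatives of $G/\langle T\rangle$ and $\nu,j$ run over $\Z/\ell\Z$. Therefore
\[
|A_1(F)|^2\geq\ell\sum_{g\in G/\langle T\rangle}\sum_\nu|\xi^{(\nu)}(f|g)|^2=\sum_{g\in G}|\xi(f|g)|^2.
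\]
The last step is Parseval's identity for $\xi(f|gT^j)=\sum_\nu\zeta^{j\nu}\xi^{(\nu)}(f|g)$.
\end{proof}

\section{Expressing all modular forms with small coefficients}\label{sec:coeff}

We can now prove the quantitative generation theorem. Only its cases $k=2,3$ are used in Section~\ref{sec:main}, and their proof does not rely on~\cite[Theorem~5.1]{KM}.

\begin{theorem}\label{thm:coeff}
Let $\ell\geq3$ and $k\geq2$. Every $f\in\MM_k$ can be written as
\[
f=\sum_{v_1,\dots,v_k}t(v_1,\dots,v_k)\,\lambda_{v_1}\cdots\lambda_{v_k}
\qquad\text{with}\qquad|t|\ll_{k,\eps}\ell^\eps\|f\|.
\]
For cusp forms of weight $2$ or $3$ one can take $|t|\ll\|f\|$, with an absolute constant.
\end{theorem}

\begin{proof}
\emph{Cusp forms of weight $2$ or $3$.} Let $\xi\in\MM_k^*$. A nonzero element of $\MM_k$ is not constant, so $\xi$ is a finite combination of the $A_n$ with $n\geq1$. With $h$ as in Proposition~\ref{prop:identity}, put $\Phi\mat abcd=\xi(h_{a,d}\,e_{c,-b})$. By~\eqref{eq:fourier}, Parseval's identity and Lemma~\ref{lem:eis},
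\begin{equation}\label{eq:Phi}
|\Phi|^2\ll\ell^{2k-2}N(\xi)^2.
\end{equation}
For $f\in\CS_k$, apply Lemma~\ref{lem:period} to the vector form of Lemma~\ref{lem:first}, whose period is given by Proposition~\ref{prop:identity}. We obtain
\begin{equation}\label{eq:key}
\ell^{2k-2}\sum_{g\in G}|\xi(f|g)|^2\ll\sum_M\Bigl|\sum_{g\in G}\alpha_g(f)\,\Phi(g^{-1}M)\Bigr|^2.
\end{equation}
Sum this over an orthonormal basis of $\CS_k$ for the norm $\|\cdot\|$. The left side becomes $\ell^{2k-2}|G|\,\|\xi\|_\CS^2$, where $\|\xi\|_\CS$ is the norm of the restriction of $\xi$ to $\CS_k$. By Lemma~\ref{lem:norm}, the linear map $f\mapsto(\alpha_g(f))_g$ has norm $O(1)$. Hence the right side becomes
\[
\ll\sum_M\sum_g|\Phi(g^{-1}M)|^2=|G|\,|\Phi|^2.
\]
With~\eqref{eq:Phi} this gives $\|\xi\|_\CS\ll N(\xi)$, and~\eqref{eq:duality} proves the last assertion of the theorem.

\emph{All forms of weight $2$ or $3$.} Let $f\in\MM_k$. On the primitive vectors $p=(0,1)g^{-1}$ define $\phi(p)=A_0(f|g)$. Then $\phi(-p)=(-1)^k\phi(p)$, and $\ell|\phi|^2\leq\|f\|^2$ by Lemma~\ref{lem:norm}. Since $\sum_{n\geq2}n^{-2}<1$, a Neumann series solves the equations
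\[
2\sum_{n\geq1,\ \gcd(n,\ell)=1}n^{-k}\,b(np)=\phi(p).
\]
The solution $b$ has the same parity as $\phi$, and $|b|\ll|\phi|$. If $k=2$, then $\sum\phi(p)=0$ by the residue theorem, and so $\sum b(p)=0$. Put $E=\sum_pb(p)G_{k,p}$; for $k=2$ this equals $\sum_pb(p)\wp_p$. The constant term of $E|g$ is $\phi((0,1)g^{-1})$, so $f-E$ is a cusp form. By Lemma~\ref{lem:eis} and~\eqref{eq:duality}, we have $E=\mu_k(t_0)$ with $|t_0|\ll|b|\ll\ell^{-1/2}\|f\|$. Proposition~\ref{prop:upper} now gives $\|E\|\ll\ell^\eps\|f\|$, and we apply the previous case to $f-E$.

\emph{Weights $k\geq4$.} By~\cite[Theorem~5.1]{KM} we may ignore finitely many $\ell$. By induction on $k$, it suffices to show that for large $\ell$ every $f\in\MM_k$ can be written as
\begin{equation}\label{eq:division}
f=\sum_v\lambda_vf_v,\qquad f_v\in\MM_{k-1},\qquad\sum_v\|f_v\|^2\ll(\log\ell)^2\|f\|^2.
\end{equation}
We first write $F=\vec f$ as a Poincar\'e series
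\begin{equation}\label{eq:poincare}
F=\sum_{\gamma\in\langle T\rangle\backslash SL(2,\Z)}R(\gamma)^{-1}(c\tau+d)^{-k}\varphi(\gamma\tau),
\end{equation}
where $\varphi$ is holomorphic, $\varphi(\tau+1)=T\varphi(\tau)$, and $\sup_\Half|\varphi|\ll(\log\ell)\|f\|$. The constant $\varphi=A_0(F)/2$ gives a vector form of norm $O(\|f\|)$ with the same constant term as $F$. So for this purpose we may assume $A_0(F)=0$. Then the reproducing formula~\cite[\S6.2]{Miyake} states that
\[
F(\tau)=c_k\int_\Half F(z)(\tau-\bar z)^{-k}(\Imag z)^{k-2}\,dA(z),
\]
where $dA$ is Euclidean area and $c_k$ depends only on $k$. Let $\varphi$ be half of the same expression, with the integral taken over $\bigcup_jT^j\FF$. Then~\eqref{eq:poincare} holds by unfolding, and Lemma~\ref{lem:norm} gives
\[
|\varphi|\ll\|f\|\int_{1/2}^\infty e^{-2\pi y/\ell}\,\frac{dy}{y}\ll(\log\ell)\|f\|.
\]

Now let $F_v$ be the part of the sum~\eqref{eq:poincare} with $(c,d)\equiv v$, with the exponent $-k$ replaced by $1-k$. Since $k-1\geq3$, these series converge absolutely and are bounded as $y\to\infty$. Moreover $\sum_v|F_v|\ll(\log\ell)\|f\|$ on $\Omega$, and $F_v|\gamma=R(\gamma)F_{v\gamma}$ in weight $k-1$. So the components $f_v$ of the $F_v$ at $g=1$ lie in $\MM_{k-1}$ and satisfy the bound in~\eqref{eq:division}. The vector form attached to $f^*=f-\sum_v\lambda_vf_v$ is
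\[
\sum_\gamma\Bigl(\frac1{c\tau+d}-\lambda_{(c,d)}(\tau)\Bigr)R(\gamma)^{-1}(c\tau+d)^{1-k}\varphi(\gamma\tau).
\]
Let $\tau\in\Omega$. For $|c|+|d|\leq\sqrt\ell$, the number $\ell\lambda_{(c,d)}$ differs by $O(1)$ from the Weierstrass zeta function of $\Z+\Z\tau$ at $(c\tau+d)/\ell$; see~\cite[Corollary~2.6]{KM}. So the first factor is $O(1/\ell)$ for these terms. For the other terms it is $O(\log\ell)$ by Proposition~\ref{prop:upper}, and the sum of $|c\tau+d|^{1-k}$ over them is $O(\ell^{-1/2})$. Hence $\|f^*\|\ll\ell^{-1/2}(\log\ell)^2\|f\|$, which is at most $\|f\|/2$ for large $\ell$. Repeating the construction with $f^*$ and summing the geometric series proves~\eqref{eq:division}.
\end{proof}

\begin{remark}
The bound is optimal up to the factor $\ell^\eps$. By Proposition~\ref{prop:upper}(1), the squares of the singular values of $\mu_k$ have sum $\ll\ell^3(\log\ell)^k$. Since $\dim\MM_k\gg\ell^3$, some nonzero $f$ requires $|t|\gg(\log\ell)^{-k/2}\|f\|$.
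\end{remark}

\section{The least number of generators, and general projections of $X(\ell)$}\label{sec:main}

For a subspace $U\subset\EE_1$, let $U^k\subset\MM_k$ be the span of the products of $k$ elements of $U$. A statement holds for $u$ \emph{general} elements of $\EE_1$ if it holds on a nonempty Zariski open subset of the space of $u$-tuples. Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $\ell_0$ and $C_\eps$, for $\eps>0$, with the following properties. Let $U$ be spanned by $u$ general Eisenstein series of weight $1$ on $\Gamma(\ell)$.
\begin{enumerate}
\item If $\ell\geq\ell_0$, then for every $u\geq1$,
\[
\dim U^2=\min\Bigl\{\binom{u+1}{2},\ \dim\MM_2\Bigr\}.
\]
\item If $\ell\geq3$ and $u\geq C_\eps\ell^{1+\eps}$, then $U^k=\MM_k$ for every $k\geq3$.
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. For an operator $P$ on $H^{\otimes k}$ and a subset $J\subset\{1,\dots,k\}$, let $P_J$ be the operator on $H^{\otimes J}$ obtained by taking the trace over the other factors.

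\begin{lemma}\label{lem:trace}
Let $k\in\{2,3\}$, and let $\Pi$ be the orthogonal projection onto $(\ker\mu_k)^\perp$. There is a number $\Lambda$, with $\ell\leq\Lambda\ll\ell^{1+\eps}$, that bounds the operator norm of $\Pi_J$ for every nonempty $J$.
\end{lemma}

\begin{proof}
The vector $\Pi t$ is the shortest preimage of $\mu_k(t)$. So Theorem~\ref{thm:coeff} gives $|\Pi t|^2\ll\ell^\eps\|\mu_k(t)\|^2$. Let $j=|J|$ and $t\in H^{\otimes J}$. Both parts of Proposition~\ref{prop:upper} then give
\[
\langle\Pi_Jt,t\rangle\ll\ell^\eps\sum_{v_1,\dots,v_{k-j}}\|\mu_j(t)\lambda_{v_1}\cdots\lambda_{v_{k-j}}\|^2
\ll\ell^{2\eps}\|\mu_j(t)\|^2\ll\ell^{1+3\eps}|t|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quadrics}
Let $u\geq8\Lambda$, and let $Z\subset\MM_2^*$ be a subspace with $\dim Z\leq\binom{u+1}{2}$. If $U$ is spanned by $u$ general elements of $\EE_1$, then no nonzero element of $Z$ vanishes on $U^2$.
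\end{lemma}

\begin{proof}
Since $\mu_2$ is onto, we can regard $Z$ as a space of symmetric bilinear forms on $H$. We must show that a general $u$-tuple in $H$ does not span a totally isotropic subspace for any nonzero $\xi\in Z$.

Let $H'\subset H$ have codimension $r$. We claim that
\begin{equation}\label{eq:robust}
\dim\{\xi\in Z\mid\xi(H'\otimes H')=0\}\leq2\Lambda r.
\end{equation}
Let $Q$ be the orthogonal projection onto $H'^\perp$. The forms in question are given by inner products with vectors $z$ in the image of $\Pi$ that are orthogonal to $H'\otimes H'$. Such vectors satisfy $\langle(Q\otimes1+1\otimes Q)z,z\rangle\geq|z|^2$. Summing over an orthonormal basis, we see that the dimension is at most $\tr(\Pi_{\{1\}}Q)+\tr(\Pi_{\{2\}}Q)\leq2\Lambda r$.

For $r\geq1$, let $Z_r\subset Z$ be the locally closed cone of forms of rank exactly $r$. A tangent vector to $Z_r$ at $\xi$ is a form in $Z$ that vanishes on $\ker\xi\otimes\ker\xi$. So~\eqref{eq:robust} gives
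\begin{equation}\label{eq:rank}
\dim Z_r\leq\min\Bigl\{2\Lambda r,\ \binom{u+1}{2}\Bigr\}.
\end{equation}

Fix $\xi\in Z_r$. Consider the $u$-tuples whose image in $H/\ker\xi$ spans a totally isotropic subspace of dimension $j$, where $0\leq j\leq\min(u,r/2)$. Such subspaces form a variety of dimension $j(r-j)-\binom{j+1}{2}$. So these tuples have codimension
\[
c_j=(r-j)(u-j)+\binom{j+1}{2}
\]
among all tuples. If $r\geq2u$, then
\[
c_j-\binom{u+1}{2}=(u-j)\Bigl(r-\frac{u+3j+1}{2}\Bigr)\geq0.
\]
If $r<2u$, then
\[
c_j\geq\frac r2(u-j)+\frac{j^2}{2}\geq\frac{ru}{2}-\frac{r^2}{8}\geq\frac{ru}{4}\geq2\Lambda r.
\]
In both cases~\eqref{eq:rank} shows that $c_j$ exceeds the dimension of the projectivization of $Z_r$. Hence the tuples that are isotropic for some $\xi\in Z_r$ lie in a proper closed subset. There are only finitely many $r$.
\end{proof}

\begin{lemma}\label{lem:cubics}
Let $n=\lceil7\Lambda\rceil$, and let $Z$ be a subspace of $(\ker\mu_3)^\perp$. There is a subspace $H'\subset H$ of dimension at most $3n$ such that the vectors of $Z$ orthogonal to $H'^{\otimes3}$ form a space of dimension at most $\frac12\dim Z$.
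\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $Z$, and assume $m=\dim Z>0$. By~\eqref{eq:dim} we have $m\leq\ell^3\leq\Lambda^3$. Choose independent standard complex Gaussian vectors $t_{i,a}\in H$, for $1\leq i\leq3$ and $1\leq a\leq n$. Put
\[
D_i=\sum_at_{i,a}t_{i,a}^*,\qquad B=P(D_1\otimes D_2\otimes D_3)P.
\]
We have $\mathbf E[D_i]=n$ and $\mathbf E[D_i\otimes D_i]=n^2+n\sigma$, where $\sigma$ exchanges the factors of $H\otimes H$. Therefore
\[
\mathbf E[\tr B]=n^3m,\qquad
\mathbf E[\tr B^2]=\sum_{J\subset\{1,2,3\}}n^{3+|J|}\tr(P_J^2).
\]
Here $\tr(P_J^2)$ equals $m^2$ for $J=\emptyset$ and $m$ for $|J|=3$. For the other $J$ it is at most $\Lambda m$, since $0\leq P_J\leq\Pi_J$ and $\tr P_J=m$. So
\[
\mathbf E[\tr B^2]\leq n^6m\Bigl(1+\frac{3\Lambda}{n}+\frac{3\Lambda}{n^2}+\frac{m}{n^3}\Bigr)\leq2n^6m.
\]
As $(\tr B)^2\leq(\operatorname{rank}B)\tr B^2$, some choice of the vectors gives $\operatorname{rank}B\geq m/2$. Let $H'$ be their span. The vectors of $Z$ orthogonal to $H'^{\otimes3}$ lie in $Z\cap\ker B$, which has dimension at most $m/2$.
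\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_0$ be the least $u$ with $\binom{u+1}{2}\geq\dim\MM_2$. Then $u_0\asymp\ell^{3/2}$, while $\Lambda\ll\ell^{5/4}$. So $u_0-1\geq8\Lambda$ for all $\ell$ beyond some $\ell_0$. For $u\geq u_0$, Lemma~\ref{lem:quadrics} with $Z=\MM_2^*$ gives $U^2=\MM_2$. For $u=u_0-1$, apply it to any $Z$ of dimension $\binom{u+1}{2}$. This shows that the quadratic monomials in $u$ general elements are linearly independent. The same then holds for fewer elements, which proves~(1).

For (2), start from $Z=(\ker\mu_3)^\perp$ and apply Lemma~\ref{lem:cubics} repeatedly. After at most $1+3\log_2\ell$ steps we reach the zero space. Let $U$ be the image under $\mu_1$ of the sum of the spaces $H'$ used. Then $\dim U\ll\Lambda\log\ell$ and $U^3=\MM_3$. This is an open condition, so it holds for general tuples of any length $u\geq C_\eps\ell^{1+\eps}$.

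To pass to higher weights, let $\LL$ be the line bundle on $X(\ell)$ with $H^0(\LL^k)=\MM_k$. The degree of $\LL^2$ exceeds that of the canonical bundle by the number of cusps, which is at least $4$. So $\LL^k$ is very ample and $H^1(\LL^k)=0$ for all $k\geq2$. Since $U^3=\MM_3$, the system $U$ has no base point, and so it contains two sections with no common zero. They give an exact sequence
\[
0\to\LL^{k-2}\to\LL^{k-1}\oplus\LL^{k-1}\to\LL^k\to0.
\]
Hence $U\cdot\MM_{k-1}=\MM_k$ for $k\geq4$, and (2) follows by induction.
\end{proof}

\begin{corollary}\label{cor:main}
For all sufficiently large $\ell$, the least number of Eisenstein series of weight $1$ that generate an algebra containing all modular forms of weight $\geq2$ on $\Gamma(\ell)$ is
\[
r_2(\ell)=\biggl\lceil\frac{\sqrt{8m+1}-1}{2}\biggr\rceil,\qquad
m=\frac{\ell^2(\ell+6)}{24}\prod_{p\mid\ell}\bigl(1-p^{-2}\bigr).
\]
No smaller set of forms of weight $1$, Eisenstein or not, has this property. For weights $\geq3$ we have $\ell\ll r_3(\ell)\ll_\eps\ell^{1+\eps}$. In both cases the generators can be taken to be $\Z$-linear combinations of the $\lambda_v$.
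\end{corollary}

\begin{proof}
Here $m=\dim\MM_2$, so the displayed number is $u_0$. For large $\ell$, both parts of Theorem~\ref{thm:main} apply with $u=u_0$. The upper bound for $r_3$ is part~(2). The lower bounds hold because $u$ forms have $\binom{u+k-1}{k}$ monomials of degree $k$. Finally, integral tuples are Zariski dense among all tuples in $H$.
\end{proof}

\begin{remark}
Since $\LL^3$ is very ample, a space $U$ as in Theorem~\ref{thm:main}(2) embeds $X(\ell)$. The ideal sheaf of the image is $4$-regular, because $U^3=\MM_3$ and $H^1(\LL^2)=0$. Thus $X(\ell)$ has a model in $O(\ell^{1+\eps})$ coordinates of weight~$1$ whose ideal is generated in degrees at most $4$. The models in~\cite{KM} use $\asymp\ell^2$ or $\asymp\ell^3$ coordinates, with equations of lower degree.
\end{remark}

We end with three questions that our results leave open. The constant $\ell_0$ is effective, but we have not computed it, and we do not know whether~\eqref{eq:r2} holds for every $\ell\geq3$. Our generators are combinations of the $\lambda_v$, and we have not shown that a comparably small subset of the $\lambda_v$ themselves suffices. Finally, for fixed $k\geq4$ we obtain only $\ell^{3/k}\ll r_k(\ell)\ll\ell^{1+\eps}$, and we expect the lower bound to give the true order.

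\end{document}
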